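\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\Risk{\mathcal{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\HC}{HC}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Statistical Limits of Sparse Mixture Detection under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limits of sparse mixture detection for dependent observations with general null and signal distributions. The only restriction on the dependence is a bound on how many signals interact with a given one. In the sparse regime it holds for every bounded degree Markov random field with a positive density, with no mixing, stationarity or moment condition. We show that the problem is asymptotically equivalent to a Poisson testing problem with an explicit random intensity. This gives the exact asymptotic risk, including on the detection boundary, and a tensorization formula for the Hellinger affinity. The boundary is determined by conditional likelihood ratios, and it can be random. A closed form test attains the optimal risk, and a Higher Criticism type test attains the boundary without knowing the sparsity.
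\end{abstract}

\section{Introduction}

Many experiments measure a large number of units in the hope that a few of them carry a signal. When the signals are too weak to be located, one can still ask whether any are present. The standard formulation is to test
\begin{equation}\label{eq:iid}
H_0: Y_1,\dots,Y_n \overset{iid}{\sim} P_n
\qquad\text{against}\qquad
H_1: Y_1,\dots,Y_n \overset{iid}{\sim} (1-\eps)P_n+\eps Q_n,
\end{equation}
where $\eps=n^{-\beta}$. The range $\beta>\frac12$ is called the sparse regime. The detection problem is to find the values of $\beta$ at which a consistent test exists. The adaptation problem is to find one test that works at all of them.

For independent observations the theory is well developed. Ingster \cite{Ing} found the detection boundary of the normal mixture, and Donoho and Jin \cite{DJ} showed that Higher Criticism attains it adaptively. Cai and Wu \cite{CW} treated general distributions on the line through the Hellinger distance. Kotekal \cite{Kot} passed to abstract sample spaces, expressed the boundary through the large deviations of the likelihood ratio, and gave conditions under which a statistic of Gao and Ma \cite{GM} attains it. The optimal power on the boundary was obtained for normal mixtures in \cite{Ing,CJJ} and in general by Ditzhaus and Janssen \cite{DitJan}.

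In practice the units are often neighbors in time, in space or in a network, and so are dependent. Here the sharp results concern Gaussian noise. Hall and Jin \cite{HJ08,HJ10} found the boundary for mean shifts under correlations with polynomial decay and under certain strongly dependent Toeplitz models. Arias-Castro, Cand\`es and Plan \cite{ACP} treated regression with weakly correlated designs, and Kotekal and Gao \cite{KG} found minimax rates under equicorrelation. Beyond the Gaussian case, Mukherjee, Mukherjee and Yuan \cite{MMY} obtained rates for detecting sparse external fields in Ising models. (In \cite{ABLV} a Markov random field is the signal, and the null is white noise.) A general theory has been missing because the arguments for (\ref{eq:iid}) rest on the factorization of the Hellinger affinity over product measures. For this reason, the last open problem in \cite{Kot} asks for the phase transition and for optimal procedures when the observations are dependent.

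We solve this problem in the sparse regime for a class of nulls that includes Markov chains, Markov random fields, Gibbs measures with summable interactions, and hidden Markov models with positive transitions. The nulls may have long range order, and interactions between neighbors may be arbitrarily strong. There are three conclusions.

Firstly, the testing problem is asymptotically equivalent to an explicit Poisson testing problem (Theorem \ref{thm:main}). In particular, if $P$ and $P_\eps$ are the joint laws of the data under the two hypotheses, then
\[
\int\sqrt{dP\,dP_\eps}=E\,e^{-H(X)}+o(1),\qquad X\sim P,
\]
where $H$ is a sum of $n$ local terms. Thus the Hellinger affinity does factorize, once a random environment has been taken out. Secondly, the boundary is obtained by comparing the signal distribution with the conditional distribution of each observation given all the others (Theorem \ref{thm:boundary}). It is in general a random variable, and the optimal risk is its distribution function. Thirdly, there are explicit optimal tests, both for known and for unknown sparsity (Theorems \ref{thm:test} and \ref{thm:HC}). To our knowledge, these are the first sharp results for sparse mixture detection under general non-Gaussian dependence.

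The proof identifies the likelihood ratio with the partition function of a hard-core model, and then derives a differential equation for its distribution. Several ingredients have precedents. Inference from conditional distributions goes back to Besag \cite{Bes}, and variance bounds for conditionally centered sums that hold at all temperatures are due to Chatterjee \cite{Cha}. The use of size biasing follows Stein's method for compound Poisson approximation \cite{BCL}, and differential equations for characteristic functions were used by Tikhomirov \cite{Tik}. The product formula that we use for the partition function is a weighted form of an expression that appears as a lower bound in Sah, Sawhney, Stoner and Zhao \cite{SSSZ}.

\subsection*{Organization}
Section \ref{sec:limits} sets up the model and states the detection limits. Section \ref{sec:tests} presents the tests, and Section \ref{sec:examples} works out examples. Section \ref{sec:discussion} shows that the condition on the dependence is sharp and lists what remains open. The proofs are in Section \ref{sec:proofs}.

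\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$, $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$ and $\pi(w)=w/(1+w)$. The relation $a\asymp b$ means that $a/b$ is bounded away from $0$ and $\infty$. For a measure $\nu$, we put $\nu(f)=\int f\,d\nu$. All objects may depend on $n$, and limits are taken as $n\to\infty$. A function on the sample space written without an argument is evaluated at the null sample $X$.

\section{A Poisson perspective on detection limits}\label{sec:limits}

\subsection{Preliminaries}

Let $X\sim P$ take values in a standard Borel space $\X$. The $i$th signal is a random map $T_i=\tau_i(\cdot,\zeta_i)$ from $\X$ to itself, where $\tau_i$ is measurable. Let $S\subset[n]$ contain each index independently with probability $\eps$. The following is assumed throughout.

\begin{assumption}\label{ass:model}
The variables $X,S,\zeta_1,\dots,\zeta_n$ are independent. For $i\ne j$, the maps $T_i$ and $T_j$ commute for all values of $\zeta_i,\zeta_j$. The law of $T_iX$ has a density $L_i$ with respect to $P$.
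\end{assumption}

Write $T_S$ for the composition of the $T_i$ with $i\in S$. We observe $Y$ and test
\begin{equation}\label{eq:problem}
H_0: Y=X\qquad\text{against}\qquad H_1: Y=T_SX .
\end{equation}
Let $P_\eps$ be the law of $T_SX$ and let $\Lambda=dP_\eps/dP$. For $\lambda>0$, the Neyman--Pearson lemma gives
\[
\inf_\varphi\big\{P(\varphi=1)+\lambda P_\eps(\varphi=0)\big\}=E[1\wedge\lambda\Lambda].
\]
The optimal risk is $\Risk_n=E[1\wedge\Lambda]=1-\TV(P,P_\eps)$. We write $\Risk_n(\beta)$ when $\eps=n^{-\beta}$.

The main case is $\X=\mathcal X^n$, with $T_i$ replacing the $i$th coordinate by an independent draw from a density $q$. Then
\[
L_i(x)=\frac{q(x_i)}{p_i(x_i\mid x_{-i})},
\]
where $p_i$ is the null conditional density of the $i$th coordinate given the others. If $P=P_n^n$, this is problem (\ref{eq:iid}). More generally, $T_i$ can pass $x_i$ through any channel, such as an additive shift, or add a multiple of the $i$th column of a design matrix.

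We measure dependence by the effect of one signal on the likelihood ratio of another.

\begin{definition}\label{def:interaction}
An \emph{interaction structure} consists of a graph on $[n]$, with closed neighborhoods $N_i\ni i$, and symmetric coefficients $c_{ij}\in[0,1]$ such that $c_{ij}=1$ for $j\in N_i$ and
\begin{equation}\label{eq:interaction}
e^{-c_{ij}}L_j(X)\le L_j(T_iX)\le e^{c_{ij}}L_j(X)\quad\text{almost surely, for } j\notin N_i .
\end{equation}
The \emph{degree} of $i$ is $d_i=\sum_jc_{ij}$. We put
\[
\Delta=\max_id_i,\qquad \eta=\eps^2\sum_{i=1}^nd_i^2 .
\]
\end{definition}

Nothing is required of adjacent pairs, so an interaction structure always exists. We fix one. Our condition on the dependence is $\eta\to0$, which holds if $\eps=n^{-\beta}$ and $\Delta=o(n^{\beta-1/2})$.

Suppose that $T_i$ acts on the $i$th coordinate. If $P$ is a Markov random field with a positive density, then $L_j$ depends only on site $j$ and its neighbors. We may then take $c_{ij}=0$ for all other pairs, whatever the potentials are. If the density is proportional to $\exp\sum_A\Phi_A(x_A)$, we may take $c_{ij}=1\wedge4\sum_{A\ni i,j}\|\Phi_A\|_\infty$ for $i \neq j$ and join the pairs with $c_{ij}=1$.

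\subsection{Main results}

A signal at $i$ can make the neighbors of $i$ look suspicious too, so the evidence must be pooled over $N_i$. Define
\[
w_i=\eps L_i,\qquad W_i=\sum_{j\in N_i}w_j .
\]
For fixed $x\in\X$, let $\nu_x$ be the measure on $(0,\infty)$ given by
\[
\nu_x(f)=\eps\sum_{i=1}^nE\,f\big(W_i(T_ix)\big).
\]
It has mass $n\eps$, and it describes the evidence that signals would create if planted in the configuration $x$.

Now consider the following problem. One draws and reveals $X\sim P$, and then observes a Poisson process $\Pi$ on $(0,\infty)$. Its intensity is $w^{-1}\nu_X(dw)$ under the null and $(1+w)w^{-1}\nu_X(dw)$ under the alternative. The log-likelihood ratio of this problem is
\[
\xi=\sum_{w\in\Pi}\log(1+w)-n\eps .
\]
We always consider $\xi$ under the null. For $0\le\operatorname{Re}z\le1$, the exponential formula for Poisson processes gives
\begin{equation}\label{eq:xi}
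E[e^{z\xi}\mid X]=\exp\int\frac{(1+w)^z-1-zw}{w}\,\nu_X(dw).
\end{equation}
At $z=\frac12$ this equals $e^{-H(X)}$, where
\begin{equation}\label{eq:HD}
H(x)=\int\frac{w\,\nu_x(dw)}{2(1+\sqrt{1+w})^2}\quad\text{satisfies}\quad \frac D8\le H\le\frac D2\quad\text{with}\quad D(x)=\nu_x(\pi).
\end{equation}

\begin{theorem}\label{thm:main}
If $\eta\to0$, then for every fixed $\lambda>0$,
\[
E[1\wedge\lambda\Lambda]-E[1\wedge\lambda e^\xi]\to0 .
\]
In particular, $\Risk_n=E[1\wedge e^\xi]+o(1)$. Moreover, $E\sqrt\Lambda=E\,e^{-H(X)}+o(1)$.
\end{theorem}

Agreement of the Bayes risks for every $\lambda$ is asymptotic equivalence of the two testing problems in Le Cam's sense \cite{Tor}. No convergence of $\nu_X$ is assumed. For independent observations $\nu_X$ is not random, and one recovers the infinitely divisible limits of \cite{DitJan} in the sparse regime. The functional $H$ plays the part of the Hellinger process \cite{JS}. That process is built from the predictive distributions under both hypotheses, which are rarely tractable under $H_1$. In contrast, $H$ uses only the $L_i$ and the signal maps.

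\begin{corollary}\label{cor:dichotomy}
Suppose $\eta\to0$. Then $\Risk_n\to0$ if and only if $D(X)\to\infty$ in probability, and $\Risk_n\to1$ if and only if $D(X)\to0$ in probability.
\end{corollary}

To locate the boundary, pooling is unnecessary if the degrees are subpolynomial. For $s>0$ let
\[
M_s(x)=s\sum_{i=1}^nE\,\pi\big(sL_i(T_ix)\big).
\]
Almost surely, $s\mapsto M_s(X)$ increases continuously and strictly from $0$ to $\infty$, with $M_{as}\ge aM_s$ for $a\ge1$. Define the \emph{random boundary} $B_n$ by
\[
M_{n^{-B_n}}(X)=1 .
\]
Since $M_s<ns$, we have $B_n<1$.

\begin{theorem}\label{thm:boundary}
Suppose $\Delta=n^{o(1)}$. For all fixed $\beta>\frac12$ and $\delta>0$,
\[
P(B_n<\beta-\delta)-o(1)\le\Risk_n(\beta)\le P(B_n<\beta+\delta)+o(1).
\]
\end{theorem}

Thus, if $B_n$ converges in distribution to $B$, then $\Risk_n(\beta)\to P(B<\beta)$ at every continuity point $\beta>\frac12$. We say that the \emph{detection boundary} is $\beta^*\ge\frac12$ if $\Risk_n(\beta)\to0$ for $\frac12<\beta<\beta^*$ and $\Risk_n(\beta)\to1$ for $\beta>\beta^*$.

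Call the model \emph{self-averaging} if $\Var M_{n^{-\beta}}(X)\to0$ for every $\beta>\frac12$. This is a mild condition. Indeed, $M_\eps$ is $\eps$ times a sum of $n$ variables with values in $[0,1]$, so it suffices that their covariances sum to $n^{1+o(1)}$.

\begin{corollary}\label{cor:rate}
Suppose that $\Delta=n^{o(1)}$ and that the model is self-averaging.
\begin{enumerate}[label=(\roman*)]
\item If $EM_{n^{-\beta}}$ tends to $\infty$ for $\frac12<\beta<\beta^*$ and to $0$ for $\beta>\beta^*$, then the detection boundary is $\beta^*$.
\item Let $\iota$ be uniform on $[n]$ and independent of $X$. Suppose that $\log L_\iota(X)/\log n$ satisfies a large deviation principle at scale $\log n$ with good rate function $I$, and that $EL_\iota^\gamma\le n^{O(1)}$ for some $\gamma>1$. Then the detection boundary is
\[
\beta^*=\frac12+0\vee\sup_{t\ge0}\Big\{t-I(t)+\frac{1\wedge I(t)}2\Big\}.
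\]
\end{enumerate}
\end{corollary}

Part (ii) is the formula of \cite{Kot}, with the conditional likelihood ratio in place of the marginal one.

\section{Optimal tests}\label{sec:tests}

\subsection{The likelihood ratio in closed form}

The likelihood ratio $\Lambda$ is a sum of $2^n$ terms. It can be replaced by $e^U$, where
\[
U=\sum_{i=1}^n\frac{w_i}{W_i}\log(1+W_i)-n\eps
\]
and terms with $W_i=0$ are omitted. The error is governed by
\[
\Gamma=\sum_{i=1}^n\Gamma_i,\qquad \Gamma_i=\sum_{j\in N_i}\ \sum_{k\in N_i\setminus N_j}w_jw_k .
\]
Given the $L_i$, both statistics take $O(\sum_i|N_i|^2)$ operations to compute.

\begin{theorem}\label{thm:test}
Let $\eta\le\frac14$ and $\lambda>0$. The test $\varphi=\mathbf 1\{U(Y)+2\Gamma(Y)+\log\lambda>0\}$ satisfies
\[
P(\varphi=1)+\lambda P_\eps(\varphi=0)\le E[1\wedge\lambda\Lambda]+(2\lambda+15)\sqrt\eta .
\]
\end{theorem}

\subsection{A Higher Criticism type statistic}

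The test above depends on $\eps$. To adapt, we scan over thresholds for the likelihood ratios, as in \cite{GM}. We use the conditional likelihood ratios, and we replace the indicator of $\{L_i>1/s\}$ by its smooth version $\pi(sL_i)$. Put
\[
V_s=\sum_{i=1}^n\pi(sL_i)-ns+M_s,\qquad \HC_n=\max_{s\in\mathcal G}\frac{V_s(Y)}{\sqrt{1+M_s(Y)}},
\]
where $\mathcal G$ is the set of powers of $2$ in the interval $[1/(2n),\,1/(\Delta\sqrt n)]$. Each $V_s$ has mean zero under the null. The centering and the scale are both computed from the data, so the partition function of $P$ is not needed.

\begin{theorem}\label{thm:HC}
Suppose $\Delta=n^{o(1)}$, and let $\psi=\mathbf 1\{\HC_n>\sqrt\Delta\log n\}$. Then $P(\psi=1)\to0$, and for all fixed $\beta>\frac12$ and $\delta>0$,
\[
P_{n^{-\beta}}(\psi=0)\le P(B_n<\beta+\delta)+o(1).
\]
\end{theorem}

By Theorem \ref{thm:boundary}, $\psi$ attains the detection boundary whenever there is one. If $B_n$ has a limit law, then $\psi$ attains the optimal limiting risk at every continuity point $\beta>\frac12$.

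\begin{remark}
Suppose that the signal maps are only known to belong to one of $k=n^{o(1)}$ families, each with degrees at most $\Delta$. The same proof applies to the maximum of the $k$ statistics, with the cutoff multiplied by $\sqrt k$.
\end{remark}

\section{Examples}\label{sec:examples}

We use Gebelein's inequality \cite{Geb}: if two jointly normal variables have correlation $\rho$, then any square integrable functions of them have correlation at most $|\rho|$.

\subsection{Gaussian mean shifts}
Let $P=N(0,\Omega^{-1})$, and let $T_i$ add $\mu=\sqrt{2r\log n}$ to the $i$th coordinate. Suppose that $\Omega_{ii}\to\gamma \in (0,\infty)$ uniformly and that $\max_i\sum_j|\Omega_{ij}|=n^{o(1)}$. Here $L_j=\exp\{\mu(\Omega X)_j-\mu^2\Omega_{jj}/2\}$, so we may take $c_{ij}=1\wedge\mu^2|\Omega_{ij}|$ for $i\neq j$. Since $\Omega X\sim N(0,\Omega)$, the model is self-averaging, and $I(t)=(t+\gamma r)^2/(4\gamma r)$. Corollary \ref{cor:rate} gives the Ingster--Donoho--Jin boundary at signal strength $\gamma r$, in agreement with \cite{HJ10}.

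\subsection{Autoregression with Laplace innovations}
Let $\sum_{l=0}^ka_lX_{t-l}=Z_t$ for $t\in[n]$, with $X_t=0$ for $t\le0$. The $Z_t$ are independent with density $\frac12e^{-|z|}$. The coefficients are fixed and arbitrary with $a_0=1$, so unit roots and explosive roots are allowed. Let $T_i$ add $\mu=r\log n$ to $X_i$, and put $A=\sum_l|a_l|$.

For $i\le n-k$ we have $L_i=\prod_l\phi_{\mu a_l}(Z_{i+l})$, where $\phi_m(z)=e^{|z|-|z-m|}$. We join $i$ and $j$ when $|i-j|\le k$ and take $c_{ij}=0$ otherwise. The summands of $M_\eps$ are finitely dependent, so the model is self-averaging. Always $L_i\le n^{rA}$, and $L_i(T_iX)=n^{rA}$ with probability at least $2^{-k-1}$ for $i\le n-k$. Hence $EM_\eps\asymp n\eps(1\wedge\eps n^{rA})$, and
\[
\beta^*=\frac{1+1\wedge rA}{2}.
\]

Theorem \ref{thm:main} also gives the risk on the boundary. Suppose $\beta=\beta^*<1$, so that $W_i\le(2k+1)n^{\beta-1}\to0$. Direct integration gives $E\phi_m^2=\frac23e^{|m|}+\frac13e^{-2|m|}$. Also $E\phi_m\phi_{m'}\le e^{|m|\wedge|m'|}$, which implies $EL_iL_j\le n^{r(A-1)}$ for $i\ne j$. Therefore
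\[
E\int w\,\nu_X(dw)=\eps^2\sum_i\sum_{j\in N_i}EL_iL_j\to\sigma^2:=(2/3)^{k_0},
\]
where $k_0$ is the number of nonzero coefficients $a_l$. The variance of the integral vanishes by finite dependence. By (\ref{eq:xi}), $\xi$ converges in law to $N(-\sigma^2/2,\sigma^2)$. With $\Phi$ the standard normal distribution function,
\[
\Risk_n(\beta^*)\to2\Phi\big(-\tfrac12(2/3)^{k_0/2}\big).
\]

\subsection{Mislabeled observations}
Let $X$ be a stationary Gaussian AR(1) sequence with unit variance and coefficient $0<|a|<1$. Let $T_i$ replace $X_i$ by an independent $N(0,1)$ variable, as happens when a record is taken from the wrong series. The marginal distributions do not change, so under independence there would be nothing to detect.

The multiple correlation of $X_i$ with its two neighbors is $R=\sqrt{2a^2/(1+a^2)}$. For $1<i<n$, the conditional law of $X_i$ is $N(RZ,1-R^2)$, where $Z$ is a standard normal function of the neighbors. Diagonalizing the quadratic form gives
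\[
\log L_i(T_iX)=\tfrac12\log(1-R^2)+\frac{R\,Z_1^2}{2(1-R)}-\frac{R\,Z_2^2}{2(1+R)}
\]
with independent standard normal $Z_1,Z_2$. Thus $L_i(T_iX)$ exceeds $u$ with probability $u^{-(1-R)/R+o(1)}$ as $u\to\infty$, and $EM_\eps=n\eps^{2\wedge(1/R)+o(1)}+O(\eps)$. By the Markov property and Gebelein's inequality, the model is self-averaging. Consequently
\[
\beta^*=\tfrac12\vee R .
\]

\subsection{Hidden Markov models}
Let $(h_i)$ be a stationary chain on a fixed finite set, with all transition probabilities at least a constant $a>0$. Given the chain, let the $X_i$ be independent with positive densities $f_{h_i}$. Let $T_i$ replace $X_i$ by a draw from $q$. The densities $f_h$ and $q$ may depend on $n$ in any way. Then
\[
L_i=\frac{q(X_i)}{\sum_hP(h_i=h\mid X_{-i})f_h(X_i)} .
\]
By Birkhoff's theorem \cite{Bir}, a positive matrix maps the positive cone into a set of finite diameter in Hilbert's projective metric, and it contracts that metric strictly. Multiplication by emission densities is an isometry. The forward and backward recursions therefore give $c_{ij}=1\wedge C\rho^{|i-j|}$, with $C$ and $\rho<1$ depending only on $a$. So $\Delta=O(1)$.

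Since $P(h_i=h\mid X_{-i})\ge a^2$, the ratio $L_i$ is within a constant factor of the marginal likelihood ratio. Hence $B_n$ is within $O(1/\log n)$ of its value for independent observations with the same marginal. Hidden Markov dependence of this kind never moves the boundary.

\subsection{A random boundary}
Let $P$ be the Curie--Weiss law on $\{-1,1\}^n$, with mass proportional to $\exp(\frac\theta n\sum_{i<j}x_ix_j)$, and let $\theta=b\log n$ with $b>0$. Let $T_i$ set $x_i=1$. With $m_i=\frac1n\sum_{j\ne i}x_j$, we have $L_i=\mathbf 1\{x_i=1\}(1+e^{-2\theta m_i})$. For large $n$ we may take the empty graph and $c_{ij}=4\theta/n$, so $\Delta=O(\log n)$.

As $\theta\to\infty$, the average spin tends to $1$ or $-1$ with equal probabilities. In the first phase $L_i(T_iX)\asymp1$, and in the second $L_i(T_iX)=n^{2b+o(1)}$. So $B_n$ tends to $\frac12$ in the first phase and to $1\wedge(\frac12+b)$ in the second. By Theorem \ref{thm:boundary},
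\[
\Risk_n(\beta)\to\tfrac12\qquad\text{for }\tfrac12<\beta<1\wedge(\tfrac12+b).
\]
The risk stays strictly between $0$ and $1$ on a whole interval, and there is no deterministic boundary.

\section{Discussion}\label{sec:discussion}

A phase transition of the null enters our results only through the law of $\nu_X$. This differs from the external field alternatives of \cite{MMY}, where a signal changes the distribution of distant sites and criticality changes the rate. We end with two remarks on the scope of the results.

\subsection{Sharpness of the degree condition}
Theorem \ref{thm:main} becomes false if $\eta\to0$ is weakened to $\eta=O(1)$, even when $\eps^2\sum_id_i\to0$. Let $X_1,\dots,X_m$ be independent $\mathrm{Bernoulli}(1/m)$ variables. Take one signal for each of the $n=\binom m2$ pairs of coordinates, which sets both coordinates to $1$, and let $\eps=m^{-2}$. Join two pairs when they intersect, and take $c_{ij}=0$ otherwise. Then $d_i=2m-3$, so $\eps^2\sum_id_i\to0$ and $\eta\to2$.

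The number of ones is sufficient. Its limit law is that of $K$ under the null and of $K+2K'$ under the alternative, where $K$ and $K'$ are independent Poisson variables with means $1$ and $\frac12$. The limiting likelihood ratio is $e^{-1/2}$ on $\{0,1\}$ and exceeds $1$ elsewhere. So
\[
\Risk_n\to1-(1-e^{-1/2})\cdot 2/e .
\]
On the other hand, $W_i(T_iX)=1+2\sum_lX_l$ for every pair $i$ that avoids the ones of $X$. Hence
\[
E[1\wedge e^\xi]\to1-(1-e^{-1/2})\,Ee^{-1/(2+4K)} .
\]
The two limits differ, because $Ee^{-1/(2+4K)}>0.75>2/e$.

\subsection{Further questions}
The condition $\eta\to0$ forces $n\eps^2\to0$, so our results do not cover $\beta\le\frac12$. We do not know whether the qualitative criterion of Corollary \ref{cor:dichotomy} survives under the weaker condition $\eps^2\sum_id_i\to0$. Finally, the tests require the conditional distributions of the null. It would be useful to know how accurately these must be estimated.

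\section{Proofs}\label{sec:proofs}

\subsection{Useful results}

By the definition of $L_i$, for every bounded or nonnegative $G$,
\begin{equation}\label{eq:sb}
E[w_i(X)G(X)]=\eps\,E\,G(T_iX).
\end{equation}
In particular $Ew_i=\eps$. For $j\notin N_i$, (\ref{eq:interaction}) and (\ref{eq:sb}) give
\begin{equation}\label{eq:pair}
|w_j(T_iX)-w_j(X)|\le2c_{ij}w_j(X),\qquad E[w_iw_j]\le3\eps^2 .
\end{equation}
As $|N_i|\le d_i$, it follows that $E\Gamma\le3\eta$.

Applying a signal preserves absolute continuity with respect to $P$. An almost sure statement about $X$ and $T_i$ therefore remains true when $X$ is replaced by a variable obtained from it by applying other, independent signals. We use this without comment.

For $A\subset[n]$ and $t\in[0,1]$, define the hard-core partition function
\[
Z_A(t)=\sum_{\mathcal I\subset A\text{ independent}}\ \prod_{i\in \mathcal I}tw_i ,
\]
where independence refers to the graph of Definition \ref{def:interaction}. Put
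\[
\ell_t=\log Z_{[n]}(t)-tn\eps,\qquad u_i=\frac{Z_{[n]\setminus N_i}(t)}{Z_{[n]}(t)},\qquad v_i=\frac1{1+tW_i}.
\]
For fixed weights, let $\Pr$ refer to a random independent set $\mathcal I$ drawn with probability proportional to $\prod_{i\in \mathcal I}tw_i$. Then $u_i=\Pr(\mathcal I\cap N_i=\emptyset)$ and $\Pr(i\in \mathcal I)=tw_iu_i$. Also $\Pr(A\subset \mathcal I)\le\prod_{i\in A}tw_i$ for every $A$. Differentiating,
\begin{equation}\label{eq:deriv}
\dot\ell_t:=\frac{\partial\ell_t}{\partial t}=\sum_iw_iu_i-n\eps,\qquad 0\le\frac{\partial\log Z_A(t)}{\partial w_j}\le1 .
\end{equation}

The first lemma is deterministic.

\begin{lemma}\label{lem:hardcore}
For $t\in[0,1]$ we have $\sum_iw_i|u_i-v_i|\le\frac52t\Gamma$. Consequently, $|\ell_1-U|\le2\Gamma$.
\end{lemma}

\begin{proof}
The Bonferroni inequalities for the events $\{j\in \mathcal I\}$, $j\in N_i$, give
\[
0\le\sum_{j\in N_i}tw_ju_j-(1-u_i)\le\tfrac12t^2\Gamma_i .
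\]
Let $\Theta_i$ be the sum of the $w_k$ over the vertices at distance exactly two from $i$. For $j\in N_i$,
\[
|u_j-u_i|\le\Pr\big(\mathcal I\cap(N_i\triangle N_j)\ne\emptyset\big)\le t\sum_{k\in N_i\setminus N_j}w_k+t\Theta_i .
\]
Multiplying by $tw_j$, summing over $j\in N_i$ and combining the two displays yields
\[
|(1+tW_i)u_i-1|\le t^2\big(\tfrac32\Gamma_i+W_i\Theta_i\big).
\]
Now multiply by $w_iv_i$. Since $tw_iv_i\le tW_iv_i\le1$, we obtain $w_i|u_i-v_i|\le t(\frac32\Gamma_i+w_i\Theta_i)$. Each ordered pair at distance two is counted in some $\Gamma_j$, so $\sum_iw_i\Theta_i\le\Gamma$. This proves the first claim. The second follows by integrating (\ref{eq:deriv}), because $\ell_0=0$ and $\int_0^1\sum_iw_iv_i\,dt=U+n\eps$.
\end{proof}

Next we compare the partition function with the likelihood ratio.

\begin{lemma}\label{lem:proxy}
Let $\eta\le\frac14$. For every $\lambda>0$,
\[
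E\big|(1\wedge\lambda\Lambda)-(1\wedge\lambda e^{\ell_1})\big|\le(\lambda+5)\sqrt\eta .
\]
Moreover, $\Lambda\le e^{2\sqrt\eta}e^{\ell_1}+\Lambda'$ for some $\Lambda'\ge0$ with $E\Lambda'\le\sqrt\eta$.
\end{lemma}

\begin{proof}
For a fixed set $A$, let $L_A$ be the density of $T_AX$ with respect to $P$, and let $c(A)$ be the sum of $c_{ij}$ over the pairs $i<j$ in $A$. We claim that for independent $A$,
\begin{equation}\label{eq:product}
e^{-c(A)}\prod_{i\in A}L_i\le L_A\le e^{c(A)}\prod_{i\in A}L_i\quad\text{almost surely.}
\end{equation}
Write $A=A'\cup\{i\}$ with $i\notin A'$, and let $G\ge0$. Then $EG(T_AX)=E[L_{A'}(X)G(T_iX)]$. By induction and (\ref{eq:interaction}), $L_{A'}(X)$ is within a factor $e^{c(A)}$ of $\prod_{j\in A'}L_j(T_iX)$. By (\ref{eq:sb}),
\[
E\Big[G(T_iX)\prod_{j\in A'}L_j(T_iX)\Big]=E\Big[G\prod_{j\in A}L_j\Big].
\]
As $G$ is arbitrary, (\ref{eq:product}) follows.

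Put $\kappa(A)=\eps|A|+c(A)$, and call $A$ good if $\kappa(A)\le\sqrt\eta$. Good sets are independent, since adjacent pairs have $c_{ij}=1$. We have
\[
\Lambda=\sum_A\eps^{|A|}(1-\eps)^{n-|A|}L_A,\qquad e^{\ell_1}=\sum_{A\text{ independent}}e^{-n\eps}\prod_{i\in A}w_i .
\]
Since $\eps\le\frac12$, the factor $(1-\eps)^{n-|A|}e^{n\eps}$ lies in $[e^{-n\eps^2},e^{\eps|A|}]$. By (\ref{eq:product}), the terms of a good set in the two sums are within a factor $e^{2\sqrt\eta}$ of each other.

Let $\Lambda'$ and $Z'$ be the contributions of the other sets to the two sums. Then $E\Lambda'$ is the probability that $S$ is not good. As $E\kappa(S)\le\eps^2\sum_id_i\le\eta$, Markov's inequality gives $E\Lambda'\le\sqrt\eta$. Similarly, $Z'e^{-\ell_1}=\Pr(\kappa(\mathcal I)>\sqrt\eta)$ at $t=1$, and so
\[
E[Z'e^{-\ell_1}]\le\frac1{\sqrt\eta}\,E\Big[\eps\sum_iw_i+\sum_{i<j,\ j\notin N_i}c_{ij}w_iw_j\Big]\le3\sqrt\eta
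\]
by (\ref{eq:pair}). The function $y\mapsto1\wedge y$ changes by at most $|y-y'|$ between $y$ and $y'$, and by at most $1-y'/y$ when $y'\le y$. Hence
\[
\big|(1\wedge\lambda\Lambda)-(1\wedge\lambda e^{\ell_1})\big|\le\lambda\Lambda'+2\sqrt\eta+Z'e^{-\ell_1}.
\]
Both assertions follow.
\end{proof}

The third lemma says that one signal hardly changes the environment. Put $b_i=\sum_kc_{ik}d_k$, and note that $\eps^2\sum_ib_i=\eta$.

\begin{lemma}\label{lem:stable}
Let $f:(0,\infty)\to\mathbb C$ be continuously differentiable with $|f(w)|\le1$ and $|wf'(w)|\le1$. Then, almost surely,
\[
|\nu_{T_iX}(f)-\nu_X(f)|\le2\eps b_i,\qquad |M_s(T_iX)-M_s(X)|\le sd_i .
\]
\end{lemma}

\begin{proof}
Let $T_j'$ be an independent copy of $T_j$. We claim that
\[
\big|f(W_j(T_j'T_iX))-f(W_j(T_j'X))\big|\le2\sum_{k\in N_j}c_{ik}.
\]
If $i\in N_k$ for some $k\in N_j$, the right side is at least $2$ and there is nothing to prove. Otherwise $j\ne i$, so $T_j'T_iX=T_iT_j'X$. By (\ref{eq:interaction}), the two values of $\log W_j$ then differ by at most $\max_{k\in N_j}c_{ik}$, and the claim follows from $|wf'(w)|\le1$. Now average over $T_j'$ and sum over $j$, using
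\[
\sum_j\sum_{k\in N_j}c_{ik}=\sum_kc_{ik}|N_k|\le b_i .
\]
For $M_s$, the same argument shows that the $j$th summand changes by at most $sc_{ij}$.
\end{proof}

The last lemma is the key step. It replaces the derivative of $\ell_t$ by an integral against $\nu_X$.

\begin{lemma}\label{lem:master}
Let $F:\R\to\mathbb C$ be smooth with $|F'|,|F''|\le1$. Let $g:\X\to\mathbb C$ satisfy $|g|\le1$ and $|g(T_iX)-g(X)|\le\eps b_i$ almost surely, for each $i$. Then for $t\in[0,1]$,
\[
\left|E\big[gF'(\ell_t)\dot\ell_t\big]-E\left[g\int\left\{\frac{F'(\ell_t+\log(1+tw))}{1+tw}-F'(\ell_t)\right\}\nu_X(dw)\right]\right|\le18\eta .
\]
\end{lemma}

\begin{proof}
For $a\in\R$ and $u\in(0,1]$, let $h(a,u)=uF'(a-\log u)$. Then $|h|\le1$, $|\partial_ah|\le1$ and $|\partial_uh|\le2$. Let
\[
\ell_t^i=\ell_t+\log u_i=\log Z_{[n]\setminus N_i}(t)-tn\eps .
\]
By (\ref{eq:deriv}),
\[
E\big[gF'(\ell_t)\dot\ell_t\big]=\sum_iE\big[g\,w_i\,h(\ell_t^i,u_i)\big]-n\eps\,E[gF'(\ell_t)].
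\]
By Lemma \ref{lem:hardcore}, replacing every $u_i$ in the second argument of $h$ by $v_i$ changes the sum by at most $5E\Gamma\le15\eta$. By (\ref{eq:sb}), the new sum equals
\[
\eps\sum_iE\big[g(T_iX)\,h\big(\ell_t^i(T_iX),v_i(T_iX)\big)\big].
\]
Replacing $g(T_iX)$ by $g(X)$ costs at most $\eps^2\sum_ib_i=\eta$. Next, $\ell_t^i$ is obtained from $\ell_t$ by setting the weights in $N_i$ to zero. So (\ref{eq:pair}) and (\ref{eq:deriv}) give
\[
|\ell_t^i(T_iX)-\ell_t(X)|\le\sum_{j\notin N_i}|w_j(T_iX)-w_j(X)|+W_i(X)\le2\sum_jc_{ij}w_j(X).
\]
The right side has mean $2\eps d_i$. Thus replacing $\ell_t^i(T_iX)$ by $\ell_t(X)$ costs at most $2\eta$. Conditioning on $X$, what remains is
\[
E\Big[g\int h\Big(\ell_t,\frac1{1+tw}\Big)\nu_X(dw)\Big].
\]
Since $\nu_X$ has mass $n\eps$, the lemma follows.
\end{proof}

By homogeneity, Lemma \ref{lem:master} holds with error $O(\eta)$ whenever its hypotheses hold up to constant factors. Below, we may differentiate under the expectation because $|\dot\ell_t|\le\sum_iw_i+n\eps$ is integrable.

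\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:dichotomy}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:proxy}, it suffices to compare $\ell_1$ with $\xi$. Fix $K\ge4$. Let $\chi$ equal $1$ on $[0,K]$, equal $0$ on $[2K,\infty)$, and be linear in between. We treat bounded and large values of $D$ separately.

\medskip\noindent\textbf{Step 1: bounded $D$.}
Fix $\tau\in\R$ and put $z=\sqrt{-1}\,\tau$. Define
\[
\Psi_t(w)=\int_t^1z\big\{(1+sw)^{z-1}-1\big\}\,ds,\qquad g_t(x)=\chi(D(x))\exp\nu_x(\Psi_t).
\]
For $y\ge0$ we have $|(1+y)^{z-1}-1|\le2\wedge(|z-1|y)$. This bound and differentiation in $w$ give
\begin{equation}\label{eq:Psi}
|\Psi_t(w)|\le C_\tau\pi(w),\qquad |w\Psi_t'(w)|\le C_\tau,\qquad\text{where } C_\tau=4|\tau|(1+|\tau|).
\end{equation}
The map $(d,y)\mapsto\chi(d)e^y$ is bounded and Lipschitz on the convex set $\{d\ge0,\ |y|\le C_\tau d\}$. By Lemma \ref{lem:stable}, $g_t$ therefore satisfies the hypotheses of Lemma \ref{lem:master} up to constants depending only on $K$ and $\tau$. That lemma, with $F(a)=e^{za}$, gives
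\[
E\big[g_t\,ze^{z\ell_t}\dot\ell_t\big]=E\Big[g_te^{z\ell_t}\int z\{(1+tw)^{z-1}-1\}\,\nu_X(dw)\Big]+O(\eta)=-E\big[e^{z\ell_t}\partial_tg_t\big]+O(\eta).
\]
Hence $\frac d{dt}E[g_te^{z\ell_t}]=O(\eta)$, uniformly in $t$. Now $\ell_0=0$ and $\Psi_1=0$, while $\Psi_0(w)=\{(1+w)^z-1-zw\}/w$. Integrating over $t$ and using (\ref{eq:xi}), we get
\begin{equation}\label{eq:cf}
E[\chi(D)e^{z\ell_1}]=E[\chi(D)e^{z\xi}]+O(\eta).
\end{equation}

Consider the laws of $\ell_1$ and of $\xi$, each weighted by $\chi(D)$. By (\ref{eq:Psi}), the characteristic functions of the latter are equicontinuous at $\tau=0$, so these measures are tight. Along any subsequence on which they converge weakly, (\ref{eq:cf}) and L\'evy's continuity theorem show that the former have the same weak limit. Therefore
\begin{equation}\label{eq:step1}
E[\chi(D)(1\wedge\lambda e^{\ell_1})]-E[\chi(D)(1\wedge\lambda e^\xi)]\to0 .
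\end{equation}

\medskip\noindent\textbf{Step 2: large $D$.}
Now let $g=1-\chi(D)$ and $F(a)=1/(1+e^{-a/2})$, and put $m(t)=E[gF(\ell_t)]$. We have $F'=\frac12F(1-F)$ and $|(\log F')'|\le\frac12$. Thus $F'(a+\log(1+tw))\le F'(a)\sqrt{1+tw}$, and
\[
\frac{F'(a+\log(1+tw))}{1+tw}-F'(a)\le-F'(a)\Big(1-\frac1{\sqrt{1+tw}}\Big)\le-\frac t2F'(a)\pi(w).
\]
Since $D\ge K$ wherever $g>0$, Lemmas \ref{lem:stable} and \ref{lem:master} give
\[
m'(t)\le-\frac{tK}4E\big[gF(\ell_t)(1-F(\ell_t))\big]+O(\eta).
\]
If $e^a\le K/4$, then $1-F(a)\ge K^{-1/2}$. Also, Lemma \ref{lem:proxy} applied with $t\eps$ in place of $\eps$ and $\lambda=4/K$ shows that
\[
P(e^{\ell_t}>K/4)\le E[1\wedge4e^{\ell_t}/K]\le4/K+6\sqrt\eta .
\]
It follows that, uniformly in $t$,
\[
m'(t)\le-\frac{t\sqrt K}4\Big(m(t)-\frac4K\Big)+o(1).
\]
As $m(0)\le1$, Gronwall's inequality gives $m(1)\le4/K+e^{-\sqrt K/8}+o(1)$. Since $1\wedge\lambda e^a\le2(1\vee\lambda)F(a)$,
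\begin{equation}\label{eq:step2}
E[g\,(1\wedge\lambda e^{\ell_1})]\le2(1\vee\lambda)\big(4/K+e^{-\sqrt K/8}\big)+o(1).
\end{equation}
For the Poisson problem, (\ref{eq:HD}) gives
\begin{equation}\label{eq:step2b}
E[g\,(1\wedge\lambda e^\xi)]\le\sqrt\lambda\,E[ge^{-H}]\le\sqrt\lambda\,e^{-K/8}.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Combine (\ref{eq:step1})--(\ref{eq:step2b}), and let $n\to\infty$ and then $K\to\infty$. This proves the first assertion. For the affinity, use the identity
\[
\sqrt y=\frac14\int_0^\infty(1\wedge\lambda y)\,\lambda^{-3/2}\,d\lambda .
\]
Both $E[1\wedge\lambda\Lambda]$ and $E[1\wedge\lambda e^\xi]$ are at most $1\wedge\lambda$. Dominated convergence gives $E\sqrt\Lambda-Ee^{\xi/2}\to0$, and $Ee^{\xi/2}=Ee^{-H}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $\Lambda$ is a likelihood ratio and $\alpha=E\sqrt\Lambda$, then Le Cam's inequalities state that
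\begin{equation}\label{eq:lecam}
1-\sqrt{1-\alpha^2}\le E[1\wedge\Lambda]\le\alpha .
\end{equation}
So $\Risk_n$ tends to $0$ or to $1$ exactly when $E\sqrt\Lambda$ does. Now apply Theorem \ref{thm:main} and (\ref{eq:HD}).
\end{proof}

\subsection{Proofs of Theorem \ref{thm:boundary} and Corollary \ref{cor:rate}}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Let $\eps=n^{-\beta}$, so that $\eta=n^{1-2\beta+o(1)}\to0$. On the event $\{B_n\ge\beta+\delta\}$ we have $D\ge M_\eps\ge n^\delta$. By Theorem \ref{thm:main}, (\ref{eq:HD}) and (\ref{eq:lecam}), $\Risk_n\le Ee^{-D/8}+o(1)$. This gives the upper bound.

For the lower bound, fix $0<\delta'<\delta\wedge(2\beta-1)$. Put $\rho=n^{-\delta'}$ and $g=0\vee(1-M_\eps/\rho)$. By Lemma \ref{lem:stable}, $|g(T_iX)-g(X)|\le\eps d_i/\rho$. Together with (\ref{eq:sb}), this gives
\[
E[gD]\le E\Big[g\sum_iw_i\pi(W_i)\Big]+\frac\eta\rho,\qquad E\Big[g\sum_iw_i\pi(w_i)\Big]\le E[gM_\eps]+\frac\eta\rho\le\rho+\frac\eta\rho .
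\]
The function $\pi$ is increasing and subadditive, so
\[
\sum_iw_i\pi(W_i)\le\sum_i\sum_{j\in N_i}\big\{w_i\pi(w_i)+w_j\pi(w_j)\big\}\le2\Delta\sum_iw_i\pi(w_i).
\]
Thus $E[gD]\le3\Delta(\rho+\eta/\rho)\to0$. Applying (\ref{eq:lecam}) conditionally on $X$ gives $E[1\wedge e^\xi\mid X]\ge1-\sqrt{2H}\ge1-\sqrt D$. By Theorem \ref{thm:main},
\[
\Risk_n\ge E[g(1-\sqrt D)]-o(1)\ge Eg-\sqrt{E[gD]}-o(1).
\]
On $\{B_n<\beta-\delta\}$ we have $M_\eps\le n^{-\delta}$, and so $g\ge1-n^{\delta'-\delta}$. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
In (i), Chebyshev's inequality shows that $P(B_n\le\beta)\to0$ for $\frac12<\beta<\beta^*$. Markov's inequality shows that $P(B_n\ge\beta)\to0$ for $\beta>\beta^*$. Now apply Theorem \ref{thm:boundary}.

In (ii), (\ref{eq:sb}) gives $EM_\eps=nE[w_\iota\pi(w_\iota)]\asymp nE[w_\iota\wedge w_\iota^2]$. The moment assumption allows us to apply Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, which yields
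\[
\frac{\log EM_{n^{-\beta}}}{\log n}\to1+\sup_{t\in\R}\big\{\min\big(t-\beta,\,2(t-\beta)\big)-I(t)\big\}.
\]
The limit is finite and strictly decreasing in $\beta$. It is positive exactly when
\[
\beta<\frac12+\sup_{t\in\R}\Big\{t-I(t)+\frac{1\wedge I(t)}2\Big\}.
\]
The expression in braces is negative for $t<0$, so (i) applies with the stated $\beta^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:test}}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Put $G=1\wedge\lambda e^{\ell_1}$. By Lemma \ref{lem:hardcore}, $\lambda e^{\ell_1}\le1$ on $\{\varphi=0\}$. The second part of Lemma \ref{lem:proxy} then gives
\[
\lambda P_\eps(\varphi=0)=E[\lambda\Lambda(1-\varphi)]\le e^{2\sqrt\eta}E[G(1-\varphi)]+\lambda\sqrt\eta\le E[G(1-\varphi)]+(4+\lambda)\sqrt\eta .
\]
On $\{\varphi=1\}$, Lemma \ref{lem:hardcore} gives $G\ge e^{-4\Gamma}\ge1-4\Gamma$. Hence
\[
P(\varphi=1)\le E[G\varphi]+12\eta\le E[G\varphi]+6\sqrt\eta .
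\]
Add the two bounds and use $EG\le E[1\wedge\lambda\Lambda]+(\lambda+5)\sqrt\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HC}}

For $s\in\mathcal G$, write $\pi_i=\pi(sL_i)$, $V=V_s$ and $M=M_s$. Note that $s^2\sum_id_i\le1$.

\begin{lemma}\label{lem:variance}
For every $s\in\mathcal G$, we have $E[V^2/(1+M)]\le11\Delta$.
\end{lemma}

\begin{proof}
We have $\pi_i=sL_i(1-\pi_i)$ and $ns-M(X)=s\sum_iE[1-\pi_i(T_iX)\mid X]$. So for bounded $G$, (\ref{eq:sb}) gives
\begin{equation}\label{eq:ibp}
E[VG]=s\sum_iE\big[(1-\pi_i(T_iX))\,(G(T_iX)-G(X))\big].
\end{equation}
Take $G=gV$ with $g=1/(1+M)$, and put $v=E[gV^2]$, which is finite. Write
\[
G(T_iX)-G(X)=g(T_iX)\{V(T_iX)-V(X)\}+V(X)\{g(T_iX)-g(X)\}.
\]
By Lemma \ref{lem:stable}, $|g(T_iX)-g(X)|\le sd_ig(X)$. So the second term contributes at most $E[g|V|]\le\sqrt v$ to (\ref{eq:ibp}). For the first term, (\ref{eq:pair}) and Lemma \ref{lem:stable} give
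\[
V(T_iX)-V(X)\le\sum_{j\in N_i}\pi_j(T_iX)+2s\sum_{j\notin N_i}c_{ij}L_j(X)+sd_i .
\]
The last two terms contribute at most $3s^2\sum_id_i\le3$. By (\ref{eq:sb}), the sum over $N_i$ contributes
\[
E\Big[g\sum_i\sum_{j\in N_i}\pi_i\pi_j\Big]\le\Delta\sum_iE[g\pi_i^2]\le\Delta s\sum_iE[(g\pi_i)(T_iX)]\le\Delta\big(E[gM]+1\big)\le2\Delta .
\]
Thus $v\le2\Delta+3+\sqrt v$. Since $\sqrt v\le(v+1)/2$, we get $v\le4\Delta+7\le11\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HC}]
By Lemma \ref{lem:variance} and a union bound, $P(\psi=1)\le11|\mathcal G|/(\log n)^2\to0$.

For the power we may assume $\beta\le1$, since $B_n<1$. Let $\eps=n^{-\beta}$ and $Y=T_SX$. For large $n$ there is an $s\in\mathcal G$ with $\eps/2<s\le\eps$. Apply the signals one at a time and use (\ref{eq:interaction}), together with $\pi(aw)\ge a\pi(w)$ for $a\le1$. This gives
\begin{align*}
\pi_j(Y)&\ge\pi_j(X)\Big(1-\sum_{i\in S}c_{ij}\Big)&&\text{for }j\notin S,\\
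\pi_j(Y)&\ge\pi_j(T_jX)\Big(1-\sum_{i\in S\setminus\{j\}}c_{ij}\Big)&&\text{for }j\in S .
\end{align*}
Both bounds are trivial when $S$ contains a neighbor of $j$ other than $j$. In the second, we apply $T_j$ first. Lemma \ref{lem:stable} gives $|M(Y)-M(X)|\le s\sum_{i\in S}d_i$. Using $\pi_j\le1\wedge sL_j$ and $c_{jj}=1$, we conclude that
\[
V(Y)\ge V(X)+\sum_{j\in S}\pi_j(T_jX)-\mathcal E,\qquad M(Y)\le M(X)+\mathcal E,
\]
where
\[
\mathcal E=s\sum_jL_j(X)\sum_{i\in S}c_{ij}+\sum_{i,j\in S,\ i\ne j}c_{ij}+s\sum_{i\in S}d_i .
\]
Here $E\mathcal E\le3\eps^2\sum_id_i\to0$.

On the event $\{B_n\ge\beta+\delta\}$ we have $M(X)\ge n^\delta/2$. Given $X$, the sum $\sum_{j\in S}\pi_j(T_jX)$ consists of $n$ independent terms in $[0,1]$, and its mean is $(\eps/s)M(X)\ge M(X)$. By Chebyshev's inequality, it is at least $M(X)/2$ except with conditional probability at most $4/M(X)$. By Lemma \ref{lem:variance}, $V(X)\ge-\sqrt{\Delta(1+M(X))}\log n$ with probability tending to one. So on $\{B_n\ge\beta+\delta\}$, outside a set of vanishing probability,
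\[
\HC_n\ge\frac{M(X)/2-\sqrt{\Delta(1+M(X))}\log n-1}{\sqrt{2+M(X)}}\ge\frac{n^{\delta/2}}8>\sqrt\Delta\log n
\]
for all large $n$. This completes the proof.
\end{proof}

\end{document}
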